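\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs,tikz}
\usepackage[margin=3cm]{geometry}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{qu}[thm]{Question}

\newcommand{\lam}{\lambda}
\newcommand{\blam}{\boldsymbol{\lambda}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\BT}{\mathrm{BT}}
\newcommand{\hd}{\mathrm{hd}}
\newcommand{\ar}[1]{\langle #1\rangle}
\newcommand{\ch}[1]{\mathrm{c}_{#1}}
\newcommand{\bI}{\mathtt{I}}
\newcommand{\bK}{\mathtt{K}}
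\newcommand{\bF}{\mathtt{F}}
\newcommand{\bP}{\mathtt{P}}
\newcommand{\bU}{\mathtt{U}}
\newcommand{\bW}{\mathtt{W}}
\newcommand{\Tab}{\mathtt{Tab}}
\newcommand{\ax}{\mathsf{e}}

\begin{document}

\title[The $\omega$-rule and unsolvability]{The $\omega$-rule and unsolvability:\\ a missing edge in Barendregt's kite}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Intrigila, Manzonetto and Polonsky proved that closing the theory $\cB$ of B\"ohm trees under the $\omega$-rule yields Morris's observational theory $\cH^+$. We show that this power of the rule comes from the identification of unsolvable terms.

First, the closure $\blam\omega$ of the pure $\lam$-calculus under the $\omega$-rule is contained in $\cB\eta$. Although $\blam\omega$ is $\Pi^1_1$-complete, it only equates terms whose B\"ohm trees agree up to $\eta$-expansions of bounded size. This inclusion is absent from Barendregt's kite, which is stated, in both its original and its revised form, to display every inclusion between the classical $\lam$-theories.

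Second, no consistent sensible $\lam$-theory is the $\omega$-closure of a recursively enumerable theory.

Third, once the unsolvable terms are identified, one further equation and the $\omega$-rule axiomatize $\cH^+$.
\end{abstract}

\maketitle

\section*{Introduction}

Extensionality is the principle that programs which agree on all inputs are equal. In the untyped $\lam$-calculus it comes in two forms. With $\eta$-conversion, the input is a fresh variable. The \emph{$\omega$-rule} asks only for agreement on closed inputs:
\[
(\omega)\qquad\text{from $MP=NP$ for every closed $P$, infer $M=N$.}
\]
Plotkin~\cite{Plo74} showed that the second form is strictly stronger. In terms of logical complexity the gap is very large. Let $\blam$ be the least $\lam$-theory and $\cH$ the least theory equating all unsolvable terms. Intrigila and Statman proved that their closures $\blam\omega$ and $\cH\omega$ under the rule are $\Pi^1_1$-complete~\cite{IS06,IS09}.

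Complexity does not tell us how much of \emph{program equivalence} the rule captures. For the theory $\cB$ of B\"ohm trees, this was settled by Intrigila, Manzonetto and Polonsky~\cite{IMP19}. They refuted a conjecture of Sall\'e by proving $\cB\omega=\cH^+$, where $\cH^+$ is the contextual equivalence of Morris~\cite{Mor68}. This theory identifies B\"ohm trees up to arbitrary finite $\eta$-expansions. They also proved that $\cB\eta$ identifies them up to $\eta$-expansions of \emph{uniformly bounded} size. Their paper ends with a revision of the diagram known as Barendregt's kite \cite[Thm.~17.4.16]{Bar84}, \cite[\S8]{IMP19}. Both versions are stated to show all inclusions between the theories drawn, and neither has a path from $\blam\omega$ to $\cB\eta$.

The equality $\cB\omega=\cH^+$ takes all of $\cB$ as axioms, and $\cB$ is already as complex as $\cH^+$. So it leaves open what the rule achieves by itself, and which axioms it really needs. Our three theorems address these questions.

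\begin{thmA}
$\blam\omega\subsetneq\cB\eta$.
\end{thmA}

Thus the kite misses an edge. Over the pure calculus, the $\omega$-rule has the same effect on B\"ohm trees as $\eta$-conversion, however often it is iterated. No effective supply of further axioms lets it reach an observational theory such as $\cH^+$ or $\cH^*$.

\begin{thmB}
If $\cT$ is a recursively enumerable $\lam$-theory, then $\cT\omega$ is inconsistent or fails to equate some two unsolvable terms.
\end{thmB}

On the other hand, the equations between unsolvable terms are the only obstacle to a finite axiomatization of $\cH^+$.

\begin{thmC}
There is a single closed equation $\ax$ such that $(\cH+\ax)\omega=\cH^+$.
\end{thmC}

\noindent\emph{The inclusion $\blam\omega\subseteq\cB\eta$.}
We construct a theory $\cS\subseteq\cB\eta$ that is closed under the $\omega$-rule. There are three steps.
\begin{enumerate}
\item We single out the \emph{sinks}: unsolvable terms, such as $(\lam x.xxx)(\lam x.xxx)$, whose head reduction buries its arguments under an ever growing stack. A sink treats its arguments as a free variable would. The theory $\cS$ compares B\"ohm trees in which the arguments of sinks are kept, up to bounded $\eta$-expansions.
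\item We prove that $\cS$ is a congruence (Proposition~\ref{prop:subst}). The bound matters here, because it prevents $\eta$-expansions from digging through the stack of a sink.
\item We show that two fixed closed sinks together behave like a fresh variable (Proposition~\ref{prop:two}). Hence two premises of the $\omega$-rule already imply its conclusion in $\cS$.
\end{enumerate}

\noindent\emph{Axiomatizability.}
For Theorem~B we prune a derivation to finitely many premises of each $\omega$-rule. The closed arguments that we keep wait for a computation to end before deciding what to be. The pruned derivations can be enumerated, and they still certify unsolvability. For Theorem~C we store a B\"ohm tree in a table whose entries remain retrievable, and which $\cH\omega$ can compare entry by entry.

\subsection*{Discussion}
The use of an unsolvable term of order zero as a generic argument goes back to Barendregt's proof that the $\omega$-rule holds in $\blam\eta$ for terms that are not universal generators \cite[\S17.3]{Bar84}. Trees that record the arguments of such terms are due to Berarducci~\cite{Ber96}. Our sinks correspond to the infinite left spines studied by Severi and de~Vries~\cite{SdV05}. The congruence proof follows the substitution-closure method of Lassen~\cite{Las99}, and runs on a version of Krivine's machine~\cite{Kri07}. Section~\ref{sec:re} uses Nakajima's trees~\cite{Nak75} and a form of Berry's sequentiality theorem \cite[\S14.4]{Bar84}. The table of Section~\ref{sec:one} adapts a device of Barendregt \cite[Lemma~16.4.4]{Bar84}, which \cite{IMP19} combines with the reconstruction of B\"ohm trees from codes.

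Two limitations should be stated. We do not decide whether $\blam\omega\subseteq\cH\eta$, so we do not claim that the corrected kite is final. Also, the equation $\ax$ is built from codes, and is not a familiar algebraic law.

\subsection*{Outline}
Section~\ref{sec:pre} collects the known results that we use. Section~\ref{sec:S} constructs the theory $\cS$, and Section~\ref{sec:incl} proves Theorem~A. Sections~\ref{sec:re} and~\ref{sec:one} prove Theorems~B and~C.

\section{Preliminaries}\label{sec:pre}

\subsection{Terms and Theories}
We follow the conventions of~\cite{Bar84}. A \emph{combinator} is a closed term, $\ch n$ is the $n$-th Church numeral, and $MN^{\sim k}$ is $M$ applied to $k$ copies of $N$. We write
\[
\begin{gathered}
\bI=\lam x.x,\qquad \bK=\lam xy.x,\qquad \bF=\lam xy.y,\qquad \Omega=(\lam x.xx)(\lam x.xx),\\
[M_1,\dots,M_k]=\lam y.yM_1\cdots M_k,\qquad
\bP_k=\lam x_1\dots x_k.[x_1,\dots,x_k],\qquad
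\bU^k_i=\lam x_1\dots x_k.x_i .
\end{gathered}
\]
A \emph{$\lam$-theory} is a congruence containing $\beta$-conversion. It is determined by its closed equations. It is \emph{sensible} if it contains $\cH$. A consistent sensible theory never equates a solvable term with an unsolvable one. We write $\cT\eta$ for the least extensional theory containing $\cT$, and $\cT\omega$ for the least theory containing $\cT$ and closed under $(\omega)$. The theory $\cB$ equates the terms that have the same B\"ohm tree. The theories $\cH^+$ and $\cH^*$ are the contextual equivalences that observe normal forms and head normal forms, respectively.

\begin{fact}[\cite{Bar84}]\label{fact}\
\begin{enumerate}
\item[(i)] For every combinator $P$, some $P\Omega^{\sim k}$ is unsolvable (Lemma~17.4.4).
\item[(ii)] A partial computable B\"ohm-like tree without free variables is the B\"ohm tree of a combinator (Thm.~10.1.23).
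\item[(iii)] For every partial computable $f$, some combinator sends $\ch n$ to $\ch{f(n)}$ when $f(n)$ is defined, and to an unsolvable term otherwise (\S8.4).
\item[(iv)] For every partial computable family of combinators $X_n$, some combinator $X$ satisfies $X\ch n=_\beta X_n$ whenever $X_n$ is defined (by (iii) and Thm.~8.1.6).
\end{enumerate}
Items (iii) and (iv) also hold with several numerical arguments.
\end{fact}

For a computable sequence of combinators $X_n$, the \emph{stream} $[X_n]_n$ is a combinator that unfolds to $[X_0,[X_1,\dots]]$. Each entry can be extracted by a projection.

\subsection{Bounded $\eta$-Expansions}
We define sets $\cI_p(z)$ of expansions of a variable $z$. Put $\cI_0(z)=\emptyset$, and let $Q\in\cI_{p+1}(z)$ if
\[
Q=_\beta\lam v_1\dots v_m.zQ_1\cdots Q_m\qquad\text{with $m\le p$ and $Q_i\in\cI_p(v_i)$ for all $i$,}
\]
where $z,v_1,\dots,v_m$ are distinct. These sets increase with $p$, and $z\in\cI_1(z)$. In the terminology of \cite[\S7]{IMP19}, $Q\in\cI_p(z)$ means that $\lam z.Q$ is an $\eta$-expansion of $\bI$ of size less than $p$. Such a $Q$ has a $\beta$-normal form, whose only free variable is $z$.

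\begin{lem}\label{lem:comp}
If $Q\in\cI_p(z)$ and $Q'\in\cI_p(u)$, then $Q[Q'/z]\in\cI_p(u)$.
\end{lem}
\begin{proof}
By induction on $p$. We may assume that $Q=\lam v_1\dots v_m.zQ_1\cdots Q_m$ and $Q'=\lam v_1\dots v_k.uQ'_1\cdots Q'_k$ are normal. Put $l=\max(m,k)$. Then
\[
Q[Q'/z]=_\beta\lam v_1\dots v_l.uR_1\cdots R_l,
\]
where $R_i=Q'_i[Q_i/v_i]$ for $i\le\min(m,k)$, and $R_i$ is whichever of $Q_i,Q_i'$ exists otherwise. Each $R_i$ lies in $\cI_{p-1}(v_i)$, by the induction hypothesis.
\end{proof}

Let $\le_p$ be the greatest relation on B\"ohm-like trees such that $U\le_pV$ implies that $U=V=\bot$, or that
\[
U=\lam\vec x.yU_1\cdots U_k,\qquad V=\lam\vec xz_1\dots z_m.yV_1\cdots V_kQ_1\cdots Q_m,
\]
where $m\le p$, $U_j\le_pV_j$ for all $j$, each $Q_i$ is a normal form in $\cI_p(z_i)$, and no $z_i$ is free in $y\vec U\vec V$.

\begin{thm}[{\cite[\S6, \S7]{IMP19}}]\label{thm:imp}\
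\begin{enumerate}
\item[(i)] $\cB\omega=\cH^+$.
\item[(ii)] Two combinators $M,N$ are equal in $\cB\eta$ if and only if there are a combinator $P$ and a number $p$ with $\BT(M)\le_p\BT(P)$ and $\BT(N)\le_p\BT(P)$.
\end{enumerate}
\end{thm}

\section{Sinks and the Theory $\cS$}\label{sec:S}

\subsection{A Machine with an Infinite Stack}
A \emph{stack of level $h\in\mathbb Z$} is a family of terms $\pi=(\pi_i)_{i>h}$. Its top is at position $h+1$. A \emph{state} is a pair $(X,\pi)$ of a term and a stack. There are two transitions.
\begin{itemize}
\item If $X=X_1X_2$, put $X_2$ at position $h$ and continue with $X_1$, at level $h-1$.
\item If $X=\lam x.X_1$, remove $\pi_{h+1}$ and continue with $X_1[\pi_{h+1}/x]$, at level $h+1$.
\end{itemize}
The machine stops when $X$ is a variable. The \emph{run of $M$} starts at level $0$, with the term $M$ and a stack of distinct fresh variables $z_1,z_2,\dots$. All notions below are invariant under renaming of variables. When we compare terms, we use the same fresh variables for all of them.

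The machine performs head reduction. If $M$ has the principal head normal form $\lam z_1\dots z_n.yA_1\cdots A_k$, then its run stops at $y$, at level $n-k$. The terms $A_1,\dots,A_k$ then occupy positions $n-k+1,\dots,n$, and the highest level reached is $n$. If $M$ is unsolvable, its run is infinite.

\begin{defi}
An unsolvable term is a \emph{sink} if the level of its run tends to $-\infty$, and is \emph{void} otherwise. The \emph{profile} of a non-void term $M$ consists of:
\begin{itemize}
\item $n(M)$, the highest level of its run;
\item $s(M)$, the final level, with $s(M)=-\infty$ for a sink;
\item $\hd(M)$, the final variable, with $\hd(M)=\infty$ for a sink;
\item for each $i>s(M)$, the term $M\ar i$ that eventually stays at position $i$.
\end{itemize}
\end{defi}

For $i>n(M)$, position $i$ is never removed. So $M\ar i=z_i$, and $z_i$ is not free in any other $M\ar j$. The term $\Omega$ is void. The term $\Omega_3=(\lam x.xxx)(\lam x.xxx)$ is a sink with $n(\Omega_3)=0$. By the Church--Rosser theorem, $Q\in\cI_p(z)$ holds exactly when $Q$ is solvable and
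\begin{equation}\label{eq:I}
\hd(Q)=z,\quad s(Q)=0,\quad n(Q)<p,\quad Q\ar i\in\cI_{p-1}(z_i)\ \text{ for }1\le i\le n(Q).
\end{equation}

\begin{lem}\label{lem:inst}
Let $U$ be a term whose run uses the fresh variables $w_1,w_2,\dots$. Let $\theta$ be a substitution, and $\pi$ a stack of level $h$. Extend $\theta$ to $\bar\theta$ by $w_j\mapsto\pi_{h+j}$. Apply $\bar\theta$ to all states of the run of $U$, and add $h$ to all levels and positions. The result is an initial segment of the run from $(U\theta,\pi)$.
\end{lem}
\begin{proof}
Both transitions commute with substitution.
\end{proof}

\subsection{Bounded Bisimilarity}

\begin{defi}\label{def:approx}
For $p\ge1$, let $\approx_p$ be the greatest relation on terms such that $M\approx_pN$ implies that both terms are void, or that neither is void and:
\begin{enumerate}
\item $s(M)=s(N)$ and $\hd(M)=\hd(N)$;
\item $|n(M)-n(N)|\le p$;
\item $M\ar i\approx_pN\ar i$ for all $i>s(M)$;
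\item $M\ar i$ and $N\ar i$ belong to $\cI_p(z_i)$ for all $i>\min(n(M),n(N))$.
\end{enumerate}
Let $\cS$ be the union of the relations $\approx_p$.
\end{defi}

Each $\approx_p$ is reflexive, symmetric, and contained in $\approx_{p+1}$.

\begin{lem}\label{lem:trans}\
\begin{enumerate}
\item[(i)] If $Q\in\cI_p(z)$ and $Q\approx_qQ'$, then $Q'\in\cI_{p+q}(z)$.
\item[(ii)] If $L\approx_pM\approx_qN$, then $L\approx_{p+q}N$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) We check \eqref{eq:I} by induction on $p$. We have $\hd(Q')=z$, $s(Q')=0$ and $n(Q')<p+q$. For $1\le i\le n(Q)$, clause~(3) and the induction hypothesis give $Q'\ar i\in\cI_{p+q-1}(z_i)$. For $i>n(Q)$, clause~(4) gives $Q'\ar i\in\cI_q(z_i)\subseteq\cI_{p+q-1}(z_i)$.

(ii) We show that the composite relation satisfies the clauses for $p+q$. Only (4) needs an argument. Suppose $i>n(L)$; the case $i>n(N)$ is symmetric. Then $L\ar i=z_i$ and $M\ar i\in\cI_p(z_i)$. By (i), $N\ar i\in\cI_{p+q}(z_i)$.
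\end{proof}

\subsection{Compatibility}
The next result is the heart of the construction. Substitution does not increase the bound $p$.

\begin{prop}\label{prop:subst}
Let $U\approx_pU'$. Let $\theta,\theta'$ be substitutions with the same finite domain, such that $\theta(x)\approx_p\theta'(x)$ on that domain. Then $U\theta\approx_pU'\theta'$.
\end{prop}
\begin{proof}
Let $\sim$ be the least relation closed under the following rule. If $U\approx_pU'$, and $\theta,\theta'$ have the same finite domain and are pointwise related by $\sim$, then $U\theta\sim U'\theta'$. Taking the empty domain shows that $\sim$ contains $\approx_p$. It therefore suffices to prove that $\sim$ satisfies the clauses of Definition~\ref{def:approx}.

Let $M\sim N$. Call two states \emph{matched} if they have the same level, their terms are related by $\sim$, and their stacks are related by $\sim$ at every position. The initial states of the runs of $M$ and $N$ are matched. We cut both runs into \emph{rounds}, each of which starts at matched states.

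\smallskip
\emph{One round.} Consider matched states $(X,\pi)$ and $(X',\pi')$ of level $h$. The derivation of $X\sim X'$ gives $X=U\theta$ and $X'=U'\theta'$, with $U\approx_pU'$. The round consists of the two segments supplied by Lemma~\ref{lem:inst}.

If $U$ and $U'$ are void, then so are $M$ and $N$, and there is nothing more to prove. Otherwise the highest levels in the round are $h+n(U)$ and $h+n(U')$, which differ by at most $p$. For $j>s(U)=s(U')$, the terms eventually left at position $h+j$ are
\begin{equation}\label{eq:round}
U\ar j\bar\theta\qquad\text{and}\qquad U'\ar j\bar\theta'.
\end{equation}
They are related by $\sim$: use clause~(3), and restrict $\bar\theta,\bar\theta'$ to the finitely many relevant variables. There are now three cases.
\begin{itemize}
\item $U$ and $U'$ are sinks. Then this round is the last, and $M,N$ are sinks.
\item $U$ and $U'$ stop at a variable $y$ outside the domain of $\bar\theta$. Then this round is the last, and both runs stop at $y$, at the same level.
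\item $U$ and $U'$ stop at a variable $y$ in the domain of $\bar\theta$. Then we reach matched states with terms $\bar\theta(y)$ and $\bar\theta'(y)$. The next round starts there, with the derivation that we already have for this pair.
\end{itemize}

\smallskip
\emph{Infinitely many rounds.} Suppose there is no last round. If a round contains no transition on the side of $M$, then $U$ is a variable in the domain of $\theta$. The next round then uses a proper subderivation of the current one. This cannot happen forever, so the run of $M$ is infinite and is exhausted by the rounds. The same holds for $N$.

Every round is finite. Hence the level of a run tends to $-\infty$ if and only if the highest levels of its rounds do. These differ by at most $p$ on the two sides. So $M$ and $N$ are both void or both sinks. In the second case, each position is constant on both sides from the start of some round onwards, so $M\ar i\sim N\ar i$.

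\smallskip
\emph{The clauses.} For non-void $M,N$ we have obtained (1) and (3), however many rounds there are. Clause~(2) follows by taking the maximum over all rounds.

For (4), let $i>n(M)$; the case $i>n(N)$ is symmetric. Then $M\ar i=z_i$. We show that position $i$ on the side of $N$ holds an element of $\cI_p(z_i)$ after every round. This is true initially. In a round starting at level $h$ we have $h+n(U)\le n(M)<i$, so $j=i-h$ exceeds $n(U)$. By clause~(4) for $U\approx_pU'$, we have $U'\ar j\in\cI_p(w_j)$. Let $Q$ be the normal form of $U'\ar j$. By \eqref{eq:round}, the new term at position $i$ is $\beta$-convertible to $Q[\pi'_i/w_j]$. It lies in $\cI_p(z_i)$ by Lemma~\ref{lem:comp}.
\end{proof}

\begin{thm}\label{thm:S}
$\cS$ is an extensional $\lam$-theory.
\end{thm}
\begin{proof}
It is an equivalence relation by Lemma~\ref{lem:trans}. It is compatible with application, by Proposition~\ref{prop:subst} with $U=U'=x_1x_2$.

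After its first transition, the run of $\lam x.M$ is the run of $M$, with variables renamed and levels raised by one. Hence $M\approx_pN$ implies $\lam x.M\approx_p\lam x.N$.

After two transitions, the run of $(\lam x.M)N$ reaches the initial state of $M[N/x]$. So these terms are both void or have the same profile, and they are related by $\approx_1$. If $x$ is not free in $M$, the run of $\lam x.Mx$ likewise reaches the initial state of $M$. The only possible change in the profile is that $n(\lam x.Mx)=\max(1,n(M))$. Hence $\lam x.Mx\approx_1M$.
\end{proof}

\section{$\blam\omega$ is Included in $\cB\eta$}\label{sec:incl}

\subsection{Two Premises Suffice}
Consider the closed sinks
\[
\bW_0=\Omega_3\bK,\qquad\bW_1=\Omega_3\bF .
\]
Fix a variable $x$, and write $M^j$ for $M[\bW_j/x]$. Started at level $h$, the term $\bW_j$ leaves $\bK$ or $\bF$ at position $h$, and then descends to $-\infty$ without returning to level $h$. So Lemma~\ref{lem:inst} gives the following.
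\begin{enumerate}
\item[(a)] $M$ is void if and only if $M^j$ is.
\item[(b)] If $M$ is not void, then $n(M^j)=n(M)$, and $M^j\ar i=(M\ar i)^j$ for $i>s(M)$.
\item[(c)] If $\hd(M)\ne x$, then $\hd(M^j)=\hd(M)$ and $s(M^j)=s(M)$.
\item[(d)] If $\hd(M)=x$, then $M^j$ is a sink, $M^0\ar{s(M)}=\bK$ and $M^1\ar{s(M)}=\bF$.
\end{enumerate}
From these facts and \eqref{eq:I}, an induction on $p$ yields:
\begin{enumerate}
\item[(e)] If $z\neq x$ and $Q^0\in\cI_p(z)$, then $Q\in\cI_p(z)$.
\end{enumerate}

\begin{prop}\label{prop:two}
If $M^0\approx_pN^0$ and $M^1\approx_pN^1$, then $M\approx_pN$.
\end{prop}
\begin{proof}
We show that the pairs $(M,N)$ satisfying the hypothesis obey the clauses of Definition~\ref{def:approx}. By (a), we may assume that neither term is void. Clause~(2) follows from (b). Once (1) is proved, (3) follows from (b), and (4) from (b) and (e).

If neither head is $x$, then (1) follows from (c). Otherwise $M^0$ and $N^0$ are both sinks. So each of $M,N$ is a sink or has head $x$, and at least one has head $x$. If $s(M)=s(N)$, this level is finite, both heads are $x$, and (1) holds.

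Suppose instead, by symmetry, that $s(N)<s(M)$. Then $\hd(M)=x$. Put $A=N\ar{s(M)}$. By (b), (d) and clause~(3),
\[
A^0\approx_p\bK\qquad\text{and}\qquad A^1\approx_p\bF .
\]
In particular $A^0$ is solvable, so $A$ is not void and $\hd(A)\ne x$. By (c), $\hd(A^0)=\hd(A^1)$. But $\hd(\bK)$ is the first fresh variable and $\hd(\bF)$ is the second, a contradiction.
\end{proof}

\begin{thm}\label{thm:omega}
If $\cS\vdash M\bW_0=N\bW_0$ and $\cS\vdash M\bW_1=N\bW_1$, then $\cS\vdash M=N$. In particular $\cS$ is closed under the $\omega$-rule.
\end{thm}
\begin{proof}
Take $x$ free in neither term, and $p$ large enough for both premises. Proposition~\ref{prop:two} gives $Mx\approx_pNx$. Conclude by extensionality.
\end{proof}

\subsection{From $\cS$ to B\"ohm Trees}

\begin{prop}\label{prop:SB}
$\cS\subsetneq\cB\eta$.
\end{prop}
\begin{proof}
Let $M\approx_pN$. By clause~(1), both terms are solvable or both are unsolvable. We define a B\"ohm-like tree $J(M,N)$ corecursively. It is $\bot$ in the unsolvable case. In the solvable case, put $n=\max(n(M),n(N))$ and $s=s(M)$, and let
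\[
J(M,N)=\lam z_1\dots z_n.\hd(M)\ J(M\ar{s+1},N\ar{s+1})\cdots J(M\ar n,N\ar n).
\]
By induction on the depth of an occurrence, every free variable of $J(M,N)$ is free in $M$. By induction on $p$, we have $J(z,Q)=\BT(Q)$ for $Q\in\cI_p(z)$.

We check coinductively that $\BT(M)\le_pJ(M,N)$. There are at most $p$ additional variables, namely the $z_i$ with $n(M)<i\le n$. For such $i$, the additional argument is $J(z_i,N\ar i)=\BT(N\ar i)$, which lies in $\cI_p(z_i)$ by clause~(4). This $z_i$ is not the head. It is not free in $M\ar j$ for $j\le n(M)$, and hence not in $J(M\ar j,N\ar j)$. The arguments at positions $j\le n(M)$ are covered by clause~(3) and the coinductive hypothesis. Symmetrically, $\BT(N)\le_pJ(M,N)$.

Now let $M,N$ be closed. The nodes of $J(M,N)$ are computed by head reduction, so by Fact~\ref{fact}(ii) it is the B\"ohm tree of a combinator. Theorem~\ref{thm:imp}(ii) gives $\cB\eta\vdash M=N$.

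The inclusion is strict because $\cB\eta$ equates $\Omega$ and $\Omega_3$, whereas $\cS$ does not.
\end{proof}

\begin{proof}[Proof of Theorem A]
By Theorems~\ref{thm:S} and~\ref{thm:omega}, we have $\blam\omega\subseteq\cS$. Apply Proposition~\ref{prop:SB}.
\end{proof}

\begin{cor}\
\begin{enumerate}
\item[(i)] The least $\lam$-theory containing $\cB$ and $\blam\omega$ is $\cB\eta$.
\item[(ii)] Some recursively enumerable theory closed under $(\omega)$ lies between $\blam\omega$ and $\cB\eta$.
\end{enumerate}
\end{cor}
\begin{proof}
Item (i) follows from $\blam\eta\subseteq\blam\omega\subseteq\cB\eta$. For (ii), take the least $\lam$-theory closed under the two-premise rule of Theorem~\ref{thm:omega}. It is contained in $\cS$.
\end{proof}

That some consistent recursively enumerable theory is closed under $(\omega)$ was first shown in~\cite{IS05}.

\section{Sensible Theories Have No Effective $\omega$-Axiomatization}\label{sec:re}

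We write $M{\downarrow}$ when $M$ is solvable. The proof of Theorem~B rests on an effective way of reducing the $\omega$-rule to two premises, for one context at a time.

\subsection{Querying a Term}
An \emph{address} is a finite sequence of integers. For each address $\sigma$, fix a separate list of fresh variables $z^\sigma_1,z^\sigma_2,\dots$. For a combinator $G$, put $G_\varepsilon=G$. If $G_\sigma$ is defined and solvable, compute its profile with the list $z^\sigma$. The \emph{label of $G$ at $\sigma$} is then $(\hd(G_\sigma),s(G_\sigma))$, and we put $G_{\sigma i}=G_\sigma\ar i$ for $i>s(G_\sigma)$. These labels describe the Nakajima tree of $G$, and they are partial computable.

Two combinators $F,G$ \emph{conflict} if, at some address, they both have labels and these differ, while their labels at all proper prefixes agree. The separation theorem gives the following (\cite{CDR78}, \cite[\S\S10.3--10.4]{Bar84}).

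\begin{fact}\label{fact:sep}
If $F$ and $G$ conflict, there is a non-empty list of combinators $\vec Q$ such that $F\vec Q=_\beta\bI$ and $G\vec Q=_\beta\Omega$.
\end{fact}

\begin{lem}\label{lem:seq}
From a combinator $C$ one can compute a deterministic algorithm $\mathcal A_C$ with the following properties. It accesses a combinator $G$ only by querying labels, and diverges if a queried label is undefined. It queries an address only after all its proper prefixes. It halts if and only if $CG{\downarrow}$.
\end{lem}
\begin{proof}
The algorithm follows the run of $CG$, representing terms by closures. A \emph{closure} is either a variable of the initial stack, or a pair $(U,\theta)$. Here $U$ is some $C_\sigma$ or $G_\sigma$, given only by its name and address, and $\theta$ assigns closures to the variables $z^\tau_i$ for the proper prefixes $\tau$ of $\sigma$. We start with $(C,\emptyset)$, and with $(G,\emptyset)$ on top of the initial stack.

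The algorithm halts when the current closure is a variable. At a closure $(U,\theta)$ with a stack $\pi$ of level $h$, it obtains the label $(y,s)$ of $U$, by computation or by a query. It extends $\theta$ to $\bar\theta$ by $z^\sigma_j\mapsto\pi_{h+j}$. It continues with $\bar\theta(y)$, at level $h+s$, with the closure $(U\ar j,\bar\theta)$ at position $h+j$. The closure at any given position can be computed from the labels obtained so far.

By Lemma~\ref{lem:inst}, each step accounts for a segment of the run, and the run is infinite if the label is undefined. A segment is empty only if $U$ is a variable. In that case the closure is replaced by one of its own components, which cannot happen infinitely often in succession. So the algorithm halts exactly when the run stops.
\end{proof}

\begin{lem}\label{lem:test}
Let $\Sigma$ be a finite prefix-closed set of addresses at which the combinator $F$ has labels. One can compute combinators $P$ and $D$ such that $D(FP){\downarrow}$, and the algorithm for $\lam g.D(gP)$, applied to $F$, queries every address in $\Sigma$.
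\end{lem}
\begin{proof}
For $\sigma\in\Sigma$ we define a term $F^{(\sigma)}$ by recursion along $\sigma$. Put $X^{(\varepsilon)}=\Omega$ and
\[
X^{(i\tau)}=\lam z_1\dots z_m.\hd(X)\,X\ar{s+1}\cdots(X\ar i)^{(\tau)}\cdots X\ar m,
\]
where $s=s(X)$ and $m=\max(n(X),i)$. Then $F^{(\sigma)}$ has no label at $\sigma$. It has the same labels as $F$ at all addresses that do not extend $\sigma$.

Choose $k\ge1$ so that $k+s(F_\tau)$ is positive, and is at least $n(F_\tau)$ and every $i$ with $\tau i\in\Sigma$, for all $\tau\in\Sigma$. Put $P=\bP_k$. Take $F_\tau$ with all its free variables replaced by $P$, and apply it to $k+s$ copies of $P$, where $s=s(F_\tau)$. The result is the $k$-tuple of the corresponding instances of $F_\tau\ar{s+1},\dots,F_\tau\ar{s+k}$. Applying this tuple to $\bU^k_{i-s}$ selects the instance of $F_{\tau i}$. Applying it to $\lam x_1\dots x_k.\bI$ gives $\bI$.

Following an address $\tau\in\Sigma$ in this way, we obtain a list of combinators $\vec Q_\tau$ with $FP\vec Q_\tau=_\beta\bI$. By the same computation, $F^{(\sigma)}P\vec Q_\tau$ is unsolvable if $\tau$ extends $\sigma$, and equals $\bI$ otherwise. Let $\Sigma=\{\tau_1,\dots,\tau_r\}$, and put
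\[
D=\lam t.\,t\vec Q_{\tau_1}\bigl(\cdots(t\vec Q_{\tau_r}\bI)\cdots\bigr).
\]
Then $D(FP)=_\beta\bI$, while $D(F^{(\sigma)}P)$ is unsolvable for each $\sigma\in\Sigma$. So the algorithm behaves differently on $F$ and on $F^{(\sigma)}$. On $F$ it must query an extension of $\sigma$, and therefore $\sigma$ itself.
\end{proof}

\subsection{Delayed Witnesses}
A \emph{link} is a triple $(C,F,G)$ of combinators. It is \emph{valid} if $CF{\downarrow}$ implies $CG{\downarrow}$.

\begin{prop}\label{prop:witness}
From any link $(C,F,G)$ one can compute combinators $C_0,P_0,C_1,P_1$ with the following property. If the links $(C_0,FP_0,GP_0)$ and $(C_1,FP_1,GP_1)$ are valid, then so is $(C,F,G)$.
\end{prop}
\begin{proof}
By Fact~\ref{fact}(iv), it suffices to give partial computable definitions. We can then compute combinators that are convertible to the intended ones whenever these are defined.

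To define $C_0$ and $P_0$, run $\mathcal A_C$ on $F$. If it halts, let $\Sigma$ be the set of queried addresses, and take the combinators $D$ and $P$ of Lemma~\ref{lem:test}. To define $C_1$ and $P_1$, search for a list $Q_0,\dots,Q_m$ as in Fact~\ref{fact:sep}. If one is found, take $C_1=\lam t.tQ_1\cdots Q_m$ and $P_1=Q_0$.

Assume that both new links are valid and that $CF{\downarrow}$. The search cannot succeed, since the second link would then be invalid. So $F$ and $G$ do not conflict.

Since $CF{\downarrow}$, the set $\Sigma$ is defined and $D(FP){\downarrow}$. The first link gives $D(GP){\downarrow}$. Thus the algorithm for $\lam g.D(gP)$ halts on both $F$ and $G$, and all its queries are answered. The first query with different answers would exhibit a conflict, so the two computations coincide. By Lemma~\ref{lem:test}, $F$ and $G$ have the same labels on $\Sigma$. Hence $\mathcal A_C$ behaves on $G$ as it does on $F$, and $CG{\downarrow}$.
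\end{proof}

\begin{proof}[Proof of Theorem B]
Suppose that $\cT$ is recursively enumerable and that $\cT\omega$ is consistent and sensible. Let $\cV$ be the least set of links closed under these rules:
\begin{enumerate}
\item if $\cT\vdash F=G$, then $(C,F,G)\in\cV$;
\item if $(C,F,G)\in\cV$ and $(C,G,H)\in\cV$, then $(C,F,H)\in\cV$;
\item if $(\lam x.C(Dx),F,G)\in\cV$, then $(C,DF,DG)\in\cV$;
\item if the two links computed from $(C,F,G)$ in Proposition~\ref{prop:witness} belong to $\cV$, then $(C,F,G)\in\cV$.
\end{enumerate}
The rules are finitary and effective, so $\cV$ is recursively enumerable. Every link in $\cV$ is valid. For rule~(1), this holds because $\cT\omega$ does not equate a solvable term with an unsolvable one. The other rules preserve validity.

For combinators, write $F\equiv G$ if $(C,F,G)$ and $(C,G,F)$ belong to $\cV$ for all $C$. By (1) and (2), this is an equivalence relation containing the closed equations of $\cT$. By (3), $F\equiv G$ implies $DF\equiv DG$. Taking $D=\lam f.fA$ shows that it also implies $FA\equiv GA$. By (4), if $FP\equiv GP$ for all combinators $P$, then $F\equiv G$.

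Extend $\equiv$ to open terms by requiring it of all closed instances. The last property makes this extension compatible with abstraction, and closed under $(\omega)$. So it is a $\lam$-theory containing $\cT\omega$.

If $M$ is an unsolvable combinator, then $\cT\omega\vdash M=\Omega$, and hence $(\bI,M,\Omega)\in\cV$. Conversely, if this link belongs to $\cV$, then it is valid, so $M$ is unsolvable. The unsolvable combinators therefore form a recursively enumerable set. By Fact~\ref{fact}(iii), so does the complement of the halting problem, a contradiction.
\end{proof}

\section{One Equation Axiomatizes $\cH^+$ over $\cH\omega$}\label{sec:one}

\subsection{Tables}
Using a fixed point combinator, choose $S$ such that
\[
Sfuy=_\beta y\,[\,fu,\ Sf(\mathsf{succ}\,u)(y\Omega)\,],
\]
and put $\Tab=\lam fy.Sf\ch0y$.

\begin{lem}\label{lem:tab}\
\begin{enumerate}
\item[(i)] If $f,g$ are combinators with $\cH\vdash f\ch n=g\ch n$ for all $n$, then $\cH\omega\vdash\Tab\,f=\Tab\,g$.
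\item[(ii)] There is a combinator $L$ with $L\ch n(\Tab\,f)=_\beta f\ch n$ for all $f$ and $n$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Let $P$ be closed. By Fact~\ref{fact}(i), some $P\Omega^{\sim k}$ is unsolvable. We claim that
\[
\cH\vdash Sf\ch i(P\Omega^{\sim i})=Sg\ch i(P\Omega^{\sim i})\qquad\text{for all }i\le k.
\]
For $i=k$, both sides are unsolvable. The other cases follow by downward induction, from the equation for $S$. The case $i=0$ reads $\Tab\,fP=\Tab\,gP$. Apply the $\omega$-rule.

(ii) Fix $n$, and put $P=\bP_{n+1}$. For $i\le n$, let $\vec R_i$ be the list consisting of $n-i$ copies of $\Omega$ followed by $\bU^{n+1}_{i+1}$. Then
\[
Sf\ch i(P\Omega^{\sim i})\vec R_i=_\beta[\,f\ch i,\ Sf\ch{i+1}(P\Omega^{\sim i+1})\,].
\]
So $L_n=\lam t.\,tP\vec R_0\bF\vec R_1\bF\cdots\vec R_n\bK$ satisfies $L_n(\Tab\,f)=_\beta f\ch n$. The family $(L_n)_n$ is computable, so Fact~\ref{fact}(iv) gives $L$.
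\end{proof}

\subsection{Rebuilding a B\"ohm Tree from Its Table}
We identify positions of B\"ohm trees, and tuples of numbers, with their numerical codes. Along each branch of a closed B\"ohm tree, name the bound variables $x_1,x_2,\dots$ in order of binding.

For a combinator $M$, define a partial function $d_M$ on positions. Let $d_M(\sigma)=(l,n,j,k)$ if the node of $\BT(M)$ at $\sigma$ lies under $l$ binders, is labelled $\lam x_{l+1}\dots x_{l+n}.x_j$, and has $k$ children. If there is no node at $\sigma$, or the node is $\bot$, then $d_M(\sigma)$ is undefined. The function $d_M$ depends only on $\BT(M)$, and is partial computable uniformly in $M$.

Say that a combinator $f$ \emph{represents} $d_M$ if it defines it in the sense of Fact~\ref{fact}(iii).

\begin{lem}\label{lem:build}
There is a combinator $R$ such that $\BT(Rf\ch\varepsilon)=\BT(M)$ whenever $f$ represents $d_M$. Here $\varepsilon$ is the root position.
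\end{lem}
\begin{proof}
For $a=(l,n,j,k)$ with $1\le j\le l+n$, put $\vec x=x_1\dots x_{l+n}$ and
\[
N_{\sigma,a}=\lam r\vec x.\,x_j\,(r\,\ch{\sigma0}\,\vec x)\cdots(r\,\ch{\sigma(k-1)}\,\vec x).
\]
By Fact~\ref{fact}(iv), there is a combinator $N$ with $N\ch\sigma\ch a=_\beta N_{\sigma,a}$. Choose $R$ such that
\[
Rfu=_\beta fu\,\bI\,\bigl(Nu(fu)(Rf)\bigr).
\]
If $d_M(\sigma)$ is undefined, then $Rf\ch\sigma$ is unsolvable. If $d_M(\sigma)=a$, then $Rf\ch\sigma=_\beta N_{\sigma,a}(Rf)$, because $\ch a\bI X=_\beta X$. By coinduction, if a position $\sigma$ of $\BT(M)$ lies under $l$ binders, then the subtree at $\sigma$ is $\BT(Rf\ch\sigma x_1\cdots x_l)$. Take $\sigma=\varepsilon$.
\end{proof}

Let $M_0,M_1,\dots$ be an effective enumeration of all combinators. By Fact~\ref{fact}(iii), there is a combinator $D$ such that $D\ch m$ represents $d_{M_m}$ for every $m$. Put
\[
M_m^*=R\,\bigl(\lam u.Lu(\Tab(D\ch m))\bigr)\,\ch\varepsilon .
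\]
Our equation says that each combinator equals its reconstruction:
\[
\ax:\qquad [M_m]_m=[M^*_m]_m .
\]

\begin{proof}[Proof of Theorem C]
By Lemma~\ref{lem:tab}(ii), the term $\lam u.Lu(\Tab(D\ch m))$ represents $d_{M_m}$. By Lemma~\ref{lem:build}, we get $\BT(M_m^*)=\BT(M_m)$. So $\ax$ holds in $\cB$, and $(\cH+\ax)\omega\subseteq\cB\omega$.

Conversely, suppose that $\BT(M_m)=\BT(M_{m'})$. For each $n$, the terms $D\ch m\ch n$ and $D\ch{m'}\ch n$ reduce to the same numeral or are both unsolvable. Lemma~\ref{lem:tab}(i) gives
\[
\cH\omega\vdash\Tab(D\ch m)=\Tab(D\ch{m'}),
\]
and hence $\cH\omega\vdash M_m^*=M_{m'}^*$. Projecting $\ax$ gives $M_m=M_m^*$ and $M_{m'}=M_{m'}^*$. Thus $(\cH+\ax)\omega$ contains $\cB$, and therefore $\cB\omega$.

We conclude that $(\cH+\ax)\omega=\cB\omega$, which equals $\cH^+$ by Theorem~\ref{thm:imp}(i).
\end{proof}

The equation cannot be omitted, since $\cH\omega\subsetneq\cB\omega$ \cite[Thm.~17.4.16]{Bar84}. By Theorem~B, the axioms of $\cH$ cannot be replaced by any recursively enumerable set of equations.

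\section{Conclusion}

The kite must be redrawn with one more edge, shown in bold below. Each line goes down from a theory to a strictly larger one.

\begin{center}
\begin{tikzpicture}[xscale=1.35,yscale=.8]
\node (l) at (0,0) {$\blam$};
\node (le) at (-1,-1) {$\blam\eta$};
\node (h) at (1,-1) {$\cH$};
\node (lo) at (-2,-2) {$\blam\omega$};
\node (he) at (0,-2) {$\cH\eta$};
\node (b) at (2,-2) {$\cB$};
\node (ho) at (-1,-3.6) {$\cH\omega$};
\node (be) at (1,-3.6) {$\cB\eta$};
\node (bo) at (0,-4.8) {$\cB\omega=\cH^+=(\cH+\ax)\omega$};
\node (hs) at (0,-5.9) {$\cH^*$};
\draw (l)--(le) (l)--(h) (le)--(lo) (le)--(he) (h)--(he) (h)--(b)
      (lo)--(ho) (he)--(ho) (he)--(be) (b)--(be) (ho)--(bo) (be)--(bo) (bo)--(hs);
\draw[very thick] (lo)--(be);
\end{tikzpicture}
\end{center}

What the $\omega$-rule proves about B\"ohm trees depends on what the axioms say about unsolvable terms.

\begin{center}
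\begin{tabular}{@{}ll@{}}\toprule
Axioms & Closure under the $\omega$-rule\\\midrule
none, or any subset of $\cS$ & strictly contained in $\cB\eta$\\
any recursively enumerable set & inconsistent or not sensible\\
$\cH$ and the equation $\ax$ & exactly $\cH^+$\\\bottomrule
\end{tabular}
\end{center}

One possible inclusion remains undecided here. Our theory $\cS$ ignores subterms that reduction pushes to infinity without ever erasing them, whereas $\cH\eta$ does not. So the proof of Theorem~A does not settle the following.

\begin{qu}
Is $\blam\omega$ contained in $\cH\eta$?
\end{qu}

\end{document}
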